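# Universal brick-wall circuits of asymptotically minimal depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** A brick wall is a circuit on a line of $n$ qubits whose layers act alternately on the odd and the even neighbouring pairs. Counting parameters shows that it cannot express every unitary before depth about $2\cdot4^n/(rn)$. Here $r=4$ for controlled-$Z$ bricks with free one-qubit gates, and $r=9$ for arbitrary two-qubit bricks. We prove that this depth, multiplied by $1+O(n^{-1/60})$, suffices to express every unitary exactly and without ancillas. This determines the leading constant of the depth of exact unitary synthesis, both on a line and with unrestricted connectivity. It also proves the asymptotic form of a conjecture of Wierichs, Kottmann and Killoran. The main tool is an exterior-algebra argument, adapted from Qu and Lee, that puts translates of a subspace under a finite group into general position.

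**Keywords:** unitary synthesis, brick-wall circuit, circuit depth, exterior algebra, Clifford group

**MSC:** 81P65, 68Q12, 15A75

## 1 Introduction

A circuit can express every unitary only if it has as many parameters as the unitary group has dimensions. This paper asks whether that count is essentially the only obstruction for the one-dimensional brick wall, a layout that leaves no freedom in the placement of gates.

Place $n$ qubits on a line. An *odd layer* has a brick on each of the pairs $(1,2),(3,4),\ldots$, and an *even layer* has one on each of $(2,3),(4,5),\ldots$. The *wall* of depth $\delta$ consists of $\delta$ alternating layers, starting with an odd one, with arbitrary one-qubit gates before, between and after them. We treat two kinds of brick:

- for $r=4$, every brick is a controlled-$Z$ gate (CZ), which is equivalent to CNOT up to one-qubit gates;
- for $r=9$, every brick is an arbitrary two-qubit gate.

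Let $d_r(n)$ be the least depth at which the wall realizes every unitary up to a global phase.

Each brick adds at most $r$ parameters. Consequently almost every unitary needs at least $(4^n-3n-1)/r$ bricks, on whichever pairs they are placed. This is due to Shende, Markov and Bullock [16] for $r=4$; for $r=9$ see [2] and [19, Theorem 3.1]. A layer has at most $n/2$ bricks, so
$$d_r(n)\ge\frac{2(4^n-3n-1)}{rn}.\tag{1.1}$$

Wierichs, Kottmann and Killoran [18] conjecture that the CZ wall is universal as soon as it has enough parameters, and they give numerical evidence for $n\le5$. Haferkamp et al. [5] show that the dimension of the set of unitaries realized by a wall grows linearly until it saturates, but full dimension does not imply universality. Depth $O(4^n/n)$ was obtained by Sun et al. [17] for unrestricted connectivity and by Yuan, Allcock and Zhang [20] on a line. These results fix the order of $d_r(n)$ but not its constant. The known constructions with explicit constants concern gate counts. Krol and Al-Ars [9] use about $\frac{11}{24}4^n$ CNOTs with unrestricted connectivity, and Kang and Oh [6] give further reductions, the strongest of which are heuristic. For restricted connectivity see [3, 13].

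Our main result (Theorem 6.3) is that (1.1) is asymptotically sharp:
$$d_4(n)=\bigl(1+O(n^{-1/60})\bigr)\frac{4^n}{2n},\qquad d_9(n)=\bigl(1+O(n^{-1/60})\bigr)\frac{2\cdot4^n}{9n}.$$
Thus one fixed nearest-neighbour layout is asymptotically as good as any circuit tailored to a typical unitary (Corollary 7.1). We do not prove the exact form of the conjecture in [18].

The first part of the proof is local. Qu and Lee [14, Theorem 7.3] compute the largest rank of a union of matchings by viewing the matchings as translates of one subspace. They identify irreducible components of an exterior power that lie in the span of the translates, multiply elements of those components, and expand the product. We apply their method to the tangent space of a short wall, with a power of the Clifford group in place of symmetric groups (Theorem 3.1). This gives a wall that covers a neighbourhood of the identity and wastes almost no parameters (Theorem 4.2).

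The second part makes this global. The coin-weighing matrices of Lindström [10] and of Cantor and Mills [4] let one rotation angle carry many bits, so a good approximation costs negligible depth (Proposition 5.3). The remaining error is removed exactly by copies of the local construction that run side by side along the whole line (Proposition 6.2).

*Outline.* Section 2 recalls standard circuits and Section 3 treats translates. Sections 4 and 5 give the local construction and the approximation, Section 6 combines them, and Section 7 discusses other layouts.

*Notation.* We write $[t]:=\{1,\ldots,t\}$, $\mathrm i:=\sqrt{-1}$, and $\|\cdot\|$ for the operator norm. A *Pauli operator* is a tensor product of the matrices $I,X,Y,Z$. Up to phase, the Pauli operators on $k$ qubits form the vector space $\mathbb F_2^{2k}$. Throughout, $n$ is large and
$$k:=\lfloor n^{1/20}\rfloor,\qquad K:=2^k,\qquad m:=n-k.$$
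In particular, $K$ exceeds every fixed power of $n$. The relation $A\lesssim B$ means $A\le(1+O(k^{-1/3}))B$.

## 2 Preliminaries

### 2.1 Depth

Fix $r\in\{4,9\}$. The *depth* of a unitary is the least multiple of four $\delta$ such that the wall of depth $\delta$ realizes it up to a global phase. Depth is subadditive under products. Four layers can realize the identity, so a wall whose depth is a multiple of four realizes every unitary of at most that depth.

**Lemma 2.1.** *A circuit made of $\delta\ge1$ layers of disjoint two-qubit gates on neighbouring qubits, together with any one-qubit gates, has depth $O(\delta)$.*

*Proof.* Split each layer into an odd and an even part. This settles $r=9$. For $r=4$, let $O$ and $E$ be the odd and even CZ layers, which are commuting involutions. For any layer $u$ of one-qubit gates, four layers realize $EOE\,u\,O=OuO$, and also $E\,u\,OEO=EuE$. Conjugation by CZ turns $e^{\mathrm i\theta X\otimes I}$ into $e^{\mathrm i\theta X\otimes Z}$. So four layers apply this rotation, with independent angles, on all odd pairs or on all even pairs. Every two-qubit gate is a product of three such rotations and one-qubit gates [8]. ∎

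We may therefore count layers of nearest-neighbour gates, and circuits on disjoint intervals may run simultaneously. Using swaps, a two-qubit gate inside an interval of length $c$ takes $O(c)$ layers.

### 2.2 Standard decompositions

A one-qubit gate with $\nu$ controls is a product of $O(\nu^2)$ two-qubit gates, without extra qubits [2, Section 7]. A Clifford unitary on $\nu$ qubits is a product of $O(\nu^2)$ CNOTs and one-qubit gates [1]. We use the following consequences without comment.

- On an interval of $\nu$ qubits, a Clifford unitary has depth $O(\nu^3)$, a rotation about a Pauli operator has depth $O(\nu^2)$, and a diagonal unitary has depth $O(2^\nu\nu^3)$.
- Anywhere on the line, a diagonal unitary on $\nu$ qubits, or a one-qubit gate depending on $\nu$ bits, has depth $2^\nu n^{O(1)}$, even with further controls.

A *multiplexor* is a unitary $\sum_x|x\rangle\langle x|\otimes U_x$. We call $x$ its *address*, the $U_x$ its *blocks*, and the qubits on which the blocks act its *target*.

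**Lemma 2.2** (Cosine–sine decomposition [12, 15]).

(a) *Every $n$-qubit unitary is a product of $2^m$ multiplexors with a prescribed target of $k$ qubits, and $2^m-1$ one-qubit rotations each depending on the other $n-1$ bits.*

(b) *There are non-identity Pauli operators $Q_1,\ldots,Q_M$, with $M\le2\cdot4^k$, such that every element of $U(K)$ has the form $e^{\mathrm i\varphi_0}e^{\mathrm i\varphi_1Q_1}\cdots e^{\mathrm i\varphi_MQ_M}$.*

*Proof.* The cosine–sine decomposition writes a multiplexor as a product of two multiplexors with one more address bit and a $Y$-rotation of that bit depending on all the others. Iteration gives (a). On $k$ qubits, $k$ iterations give $2^k$ diagonal unitaries and $2^k-1$ such rotations, in fixed positions. Each of them is a phase times a product of at most $2^k$ rotations about fixed commuting Pauli operators. ∎

## 3 Translates of a subspace

An irreducible representation need not be a direct sum of translates of a given subspace. A suitable power of it always is.

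**Theorem 3.1.** *Let $V$ be a real representation of a finite group $G$, of dimension $s\ge2$, whose complexification is irreducible. Let $W\subset V$ be a subspace of dimension $t\ge1$. There are $g_{\ell,a}\in G$, for $\ell\in[s]$ and $a\in[t]$, such that*
$$V^t=\bigoplus_{\ell=1}^s\{(g_{\ell,1}w,\ldots,g_{\ell,t}w):w\in W\}.$$

*Proof.* We follow the scheme of [14, Theorem 7.3]. Complexification does not change ranks, so we work over $\mathbb C$.

*The span of the translates.* Write $V^t=V_1\oplus\cdots\oplus V_t$, and let $\widehat W$ be the diagonal copy of $W$. Let $\mathcal L\subset\Lambda^t(V^t)$ be the span of the lines $\Lambda^t(g\widehat W)$, $g\in G^t$. It is invariant under $G^t$.

*An irreducible component.* We have
$$\Lambda^t(V^t)=\bigoplus_{i_1+\cdots+i_t=t}\Lambda^{i_1}V_1\otimes\cdots\otimes\Lambda^{i_t}V_t .$$
Let $\pi_a$ be the average over the $a$-th factor of $G^t$, and put $\pi:=\prod_a(1-\pi_a)$. Then $\pi$ kills every summand with some $i_a=0$. The only other summand is $V_1\otimes\cdots\otimes V_t$, and $\pi$ is the identity on it because $V$ has no nonzero fixed vector.

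If $w_1,\ldots,w_t$ is a basis of $W$, then $\pi$ sends the corresponding generator of $\Lambda^t\widehat W$ to
$$\sum_{\sigma\in\mathfrak S_t}\operatorname{sgn}(\sigma)\,w_{\sigma(1)}\otimes\cdots\otimes w_{\sigma(t)}\ne0 .$$
This vector lies in $\mathcal L$. Since $V_1\otimes\cdots\otimes V_t$ is irreducible under $G^t$, all of it lies in $\mathcal L$.

*Choosing the translates.* Let $v_1,\ldots,v_s$ be a basis of $V$, and let $\eta_\ell$ be the exterior product of the $t$ copies of $v_\ell$ in $V_1,\ldots,V_t$. Then $\eta_\ell\in\mathcal L$ and $\eta_1\wedge\cdots\wedge\eta_s\neq0$. Expand each $\eta_\ell$ in generators of the lines $\Lambda^t(g\widehat W)$. Some term of the product is nonzero, and its $s$ translates are independent. Their dimensions add up to $st$. ∎

From now on, $V$ is the space of traceless Hermitian $K\times K$ matrices, so $s=4^k-1$, and $G$ is the Clifford group modulo phases, acting by conjugation. The non-identity Pauli operators form a basis of $V$. They span distinct characters of the Pauli group, and $G$ permutes them transitively up to sign. Hence the complexification of $V$ is irreducible. A *coordinate vector* of $V^t$ has a non-identity Pauli operator in one component and zero in the others.

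**Example 3.2.** For one qubit and $W=\operatorname{span}\{X,Z\}$, the three-dimensional space $V$ is not a direct sum of translates of $W$. However, $V^2$ is the direct sum of the planes spanned by $\{(X,X),(Y,Y)\}$, by $\{(X,-X),(Z,Z)\}$, and by $\{(Y,-Y),(Z,-Z)\}$.

Theorem 3.1 says nothing about conditioning. Integrality supplies a bound once a few more vectors are allowed.

**Corollary 3.3.** *Let $P_1,\ldots,P_t$ be distinct non-identity Pauli operators, $t\ge2$. There are Clifford unitaries $g_{\ell,a}$ and a set $\Omega$ of at most $st/k^4$ coordinate vectors with the following property. Put*
$$J_{\ell,j}:=\bigl(g_{\ell,a}P_jg_{\ell,a}^{-1}\bigr)_{a\in[t]}\in V^t .$$
*Then every coordinate vector is a combination of at most $st$ vectors from $\{J_{\ell,j}\}\cup\Omega$, with coefficients of absolute value at most $t^{k^4}$.*

*Proof.* By Theorem 3.1 we can make the $J_{\ell,j}$ a basis. In coordinates they are integer vectors of Euclidean length $\sqrt t$, so their determinant has absolute value at least $1$.

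Put $\gamma:=t^{-k^4}$. Among the $J_{\ell,j}$ and the coordinate vectors multiplied by $\gamma$, choose $st$ vectors whose determinant is largest in absolute value. Let $\Omega$ be the set of coordinate vectors used. Hadamard's inequality gives $1\le\gamma^{|\Omega|}t^{st/2}$, so $|\Omega|\le st/k^4$. By maximality and Cramer's rule, $\gamma$ times any coordinate vector is a combination of the chosen vectors with coefficients in $[-1,1]$. ∎

## 4 Neighbourhoods of the identity

Let $t$ be the power of two with $k^5\le t<2k^5$. Choose $L\in\{2t,4t\}$ so that $c:=k+\log_2(tL)$ is even. For any $B$ with $Bc\le n$, divide the first $Bc$ qubits into $B$ intervals of length $c$, called *cells*. The first $k$ qubits of a cell are its target. The basis states of its other qubits are labelled by pairs $(a,y)\in[t]\times\mathbb F_L$.

A family of unitaries on one cell has *parallel depth* at most $\delta$ if every tensor product of $B$ of its members, one on each cell, has depth at most $\delta$. Such a product acts trivially outside the cells.

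**Lemma 4.1.** *There are distinct non-identity Pauli operators $P_1,\ldots,P_t$ on the target such that the unitaries $\omega(\theta):=e^{\mathrm i\theta_tP_t}\cdots e^{\mathrm i\theta_1P_1}$, $\theta\in\mathbb R^t$, have parallel depth $\lesssim2t/(rk)$.*

*Proof.* Consider a Clifford circuit on the target into which rotations about Pauli operators have been inserted. If $C$ is the product of the Clifford gates preceding a rotation about $Q$, call $C^{-1}QC$, up to sign, the *axis* of that rotation. Move all Clifford gates to the end and cancel them, at extra depth $O(k^3)$. What remains is the product of the rotations about the axes. So it suffices to produce $t$ distinct axes.

Put $p:=4\lfloor\sqrt k\rfloor$. We first build a *stage* of depth $p$ with $t_0=(1-O(k^{-1/2}))\,rpk/2$ distinct axes.

*A stage for $r=9$.* Let each brick inside a target be a swap, and let every other brick be the identity. Consider the brick on $(j,j+1)$ in layer $\tau$, where $p<j<k-p$. Insert, just before its swap, the nine rotations about Pauli operators that are nontrivial on both qubits. Their axes have support $\{j-\tau+1,\,j+\tau\}$, which determines $j$ and $\tau$. So all axes are distinct.

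*A stage for $r=4$.* After each layer, apply a Hadamard gate to the qubits $2,\ldots,k-1$ of each target. Then insert rotations about $Z_j$ and $Y_j$ for $p<j\le k-p$. A CZ that is not inside a target touches only qubits that receive diagonal gates throughout the stage. It occurs $p/2$ times, an even number, and so it cancels.

Let $z_{j,\tau}\in\mathbb F_2^{2k}$ be the axis that a rotation about $Z_j$ would have just before layer $\tau$, for $1\le\tau\le p+1$, and put $z_{j,0}:=X_j$. The rotations inserted on qubit $j$ after layer $\tau$ have axes $z_{j,\tau+1}$ and $z_{j,\tau}+z_{j,\tau+1}$. For $2\le j\le k-1$ we have
$$z_{j,\tau+1}=z_{j,\tau-1}+\begin{cases}z_{j+1,\tau},&j+\tau\text{ even},\\ z_{j-1,\tau},&j+\tau\text{ odd}.\end{cases}$$
Of the two vectors $z_{j,0},z_{j,1}$, let $\alpha_j$ be the one with even index sum and $\beta_j$ the other. The $\alpha_j$ and $\beta_j$ form a basis, and the recurrence preserves the parity of the index sum. Induction gives the following for $\tau\ge1$, as long as the indices stay within the target.

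- If $j+\tau$ is odd, $z_{j,\tau}$ is a sum of $\beta$'s with least index $j$ and greatest index $j+\tau-1$.
- If $j+\tau$ is even, $z_{j,\tau}$ is a sum of $\alpha$'s with least index $j-\tau+1$ and greatest index $j$.

So $z_{j,\tau+1}$ involves one kind of basis vector, $z_{j,\tau}+z_{j,\tau+1}$ involves both kinds, and each of them determines $(j,\tau)$. The $2p(k-2p)$ axes are therefore distinct.

*Joining stages.* Divide the target into intervals of length between $g$ and $2g$, where $g:=\lceil5\log_2k\rceil$. Before each new stage, apply an independent uniformly random Clifford unitary to each interval. This costs depth $O(\log^3k)$. A given new axis then equals a given old one with probability at most $1/(4^g-1)$. Since $t_0t<4^g-1$, some choice makes all new axes different from the fewer than $t$ old ones.

Use $\lceil t/t_0\rceil$ stages and keep $t$ of the rotations. The depth is $\lceil t/t_0\rceil(p+O(\log^3k))+O(k^3)\lesssim2t/(rk)$. ∎

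Let $\mathcal G\cong SU(K)^{tL}$ be the group of multiplexors on one cell with address $(a,y)$ and blocks in $SU(K)$.

**Theorem 4.2.** *For some $\varepsilon\ge2^{-O(k^4\log k)}$, the set $\{A\in\mathcal G:\|A-I\|\le\varepsilon\}$ has parallel depth $\lesssim 2tL4^k/(rk)$.*

*Proof.* Let $\mathfrak g$ be the space of block-diagonal Hermitian matrices with $tL$ traceless blocks. For $v\in V^t$ and a character $\chi$ of the additive group of $\mathbb F_L$, let $v\otimes\chi\in\mathfrak g$ have block $\chi(y)v_a$ at $(a,y)$. Take $P_j$ from Lemma 4.1, and take $g_{\ell,a}$, $J_{\ell,j}$ and $\Omega$ from Corollary 3.3.

*Producing all characters.* Since $L>t$, a random $\mathbb F_2$-linear map $\lambda:\mathbb F_2^{2k}\to\mathbb F_L$ is nonzero on every $P_j$ with positive probability. Fix such a map.

For $\sigma\in\mathbb F_L$ there is a multiplexor $R_\sigma$ whose block at $(a,y)$ conjugates each Pauli operator $P$ to $(-1)^{\operatorname{tr}(\sigma y\lambda(P))}P$. Indeed, every linear functional of $P$ is given by commutation with a Pauli operator, and the exponent is linear in $y$. So one controlled Pauli operator for each bit of $y$ suffices, and $R_\sigma$ has parallel depth $O(k^2\log k)$.

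Let $G_\ell$ be the multiplexor with blocks $g_{\ell,a}$. It has parallel depth $O(tk^3\log^2k)$. With independent angles in each factor, form
$$\prod_{\ell=1}^sG_\ell\Bigl(\prod_{\sigma\in\mathbb F_L}R_\sigma\,\omega(\theta^{\ell,\sigma})\,R_\sigma^{-1}\Bigr)G_\ell^{-1}.$$
Because $\lambda(P_j)\ne0$, this product contains one rotation $\exp(\mathrm i\theta\,J_{\ell,j}\otimes\chi)$ for every triple $(\ell,j,\chi)$. Append a rotation $\exp(\mathrm i\theta\,v\otimes\chi)$ for every $v\in\Omega$ and every $\chi$. Each of these is a Pauli rotation controlled by $a$, and has parallel depth $O(k^2)$.

The copies of $\omega$ contribute depth $\lesssim2stL/(rk)$. Everything else contributes
$$O\bigl(sLk^2\log k+stk^3\log^2k+stL/k^2\bigr),$$
which is smaller by a factor $O(k^{-1}\log^2k)$.

*Covering a ball.* We have realized all products $\prod_\nu e^{\mathrm i\theta_\nu H_\nu}$ for a fixed list of elements $H_\nu\in\mathfrak g$ of norm $1$. The elements $v\otimes\chi$, with $v$ a coordinate vector, form a basis of $\mathfrak g$. In this basis the coefficients of any $H\in\mathfrak g$ are at most $\|H\|$ in absolute value. So Corollary 3.3 gives a linear map $H\mapsto\theta(H)$ with
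$$\sum_\nu\theta_\nu(H)H_\nu=H,\qquad\sum_\nu|\theta_\nu(H)|\le\mu\|H\|,\qquad\mu:=(st)^2L\,t^{k^4}.$$

Put $\rho:=1/(4\mu^2)$. For $\|H\|\le\rho$, the product with angles $\theta(H)$ is within $\mu^2\rho^2$ of $I+\mathrm iH$. Write it as $e^{\mathrm i\Psi(H)}$, using the principal logarithm. Then $\Psi$ is continuous and
$$\|\Psi(H)-H\|\le(\mu^2+4)\rho^2\le\rho/2.$$
Each block of $\Psi(H)$ has trace in $2\pi\mathbb Z$ and norm less than $1/K$, so $\Psi(H)\in\mathfrak g$.

Let $A\in\mathcal G$ with $\|A-I\|\le\varepsilon:=\rho/4$. In the same way, $A=e^{\mathrm iH_0}$ with $H_0\in\mathfrak g$ and $\|H_0\|\le\rho/2$. The map $H\mapsto H_0+H-\Psi(H)$ sends the ball of radius $\rho$ in $\mathfrak g$ into itself. By Brouwer's theorem it has a fixed point, and there $\Psi(H)=H_0$. ∎

## 5 Approximate multiplexors

The next lemma is a weak form of the bounds for diagonal unitaries in [17, 20]. We include a short proof.

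**Lemma 5.1.** *If $\nu\ge n/2$ is a multiple of $k$, every diagonal unitary on $\nu$ qubits has depth $O(2^\nu k^4/n)$.*

*Proof.* Move the qubits into an interval and expand the phase function in characters of $\mathbb F_2^\nu$. Identify the characters with the field $\mathbb F_{2^\nu}$, and let $\zeta$ be a primitive element. The lines $\mathbb F_K\zeta^j$, for $0\le j<(2^\nu-1)/(K-1)$, partition the nontrivial characters. Any $\nu/k$ consecutive lines are independent, because $\zeta$ has degree $\nu/k$ over $\mathbb F_K$.

Group the lines accordingly. The unitary becomes a product of $O(2^\nu k/(Kn))$ diagonal factors. After an invertible linear change of the bits, of depth $O(n^3)$, each factor is a tensor product of diagonal unitaries on intervals of $k$ qubits. So each factor has depth $O(Kk^3)$. ∎

The following construction is that of the detecting matrices in [4, 10]. We read it as a statement about density in a torus.

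**Lemma 5.2.** *Let $q\ge2$, $w\ge1$ and $b$ be integers with $q^w\le2^{b/2}$. There is a matrix $\Sigma$ with entries $\pm1$, $2^b$ rows and $w2^{b-1}$ columns, such that every real vector is within $2\pi/q$, in each coordinate and modulo $2\pi$, of a real combination of the rows.*

*Proof.* Index the rows by the sets $T\subset[b]$. Choose $2^{b-1}$ sets $S\subset[b]$ with $|S|\ge b/2$, and index the columns by the pairs $(S,j)$ with $0\le j<w$. Since $2q^j\le2^{|S|}$, there is a sign function $f_{S,j}$ on the subsets of $S$ with
$$\sum_{T\subset S}(-1)^{|T|}f_{S,j}(T)=2q^j.$$
Put $\Sigma[T,(S,j)]:=f_{S,j}(T\cap S)$.

For a chosen set $S'$, consider the vector $\sum_{T\subset S'}(-1)^{|T|}\Sigma[T,\cdot]$. Its entry at $(S',j)$ is $2q^j$. Its entry at $(S,j)$ is zero unless $S'\subset S$, as one sees by toggling an element of $S'\setminus S$.

Treat the chosen sets in order of increasing size. Adding $\pi\xi$ times the vector of $S'$ does not affect the sets already treated, and it adds $2\pi\xi q^j$ at $(S',j)$. The $(j+1)$-st base-$q$ digit of $\xi\in[0,1)$ prescribes this amount modulo $2\pi$ to within $2\pi/q$. ∎

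**Proposition 5.3.** *Consider multiplexors with $k$ target qubits and $m$ address bits. Let $\mathcal X$ be a set of addresses defined by conditions on $k$ of the bits, and let $U_x\in U(K)$ be given for $x\in\mathcal X$. There is a multiplexor $(C_x)$ of depth $O(k^42^m4^k/n^{3/2})$ such that*
$$\|C_x-U_x\|\le2^{-k^5/2}\quad(x\in\mathcal X),\qquad C_x=I\quad(x\notin\mathcal X).$$

*Proof.* Apply Lemma 2.2(b) to each $U_x$, and take all angles to be zero for $x\notin\mathcal X$. The phases $e^{\mathrm i\varphi_0(x)}$ can be applied exactly in depth $2^mn^{O(1)}$. Up to a Clifford conjugation, each of the $M$ other factors has the form $e^{\mathrm i\varphi(x)Z}$. We approximate each of them within $2\pi/q$, where $q:=2^{k^5}$. The total error is then at most $2\pi M/q\le2^{-k^5/2}$.

Let $w$ be the power of two with $\sqrt n\le w<2\sqrt n$. Choose $b$ with $n^{4/5}\le b<n^{4/5}+k$ so that $m-p+1$ is a multiple of $k$, where $2^p:=w2^{b-1}$. Since $k^5\le n^{1/4}$, Lemma 5.2 applies. Write $x=(\alpha,x')$, where $\alpha$ consists of $p$ bits that do not occur in the definition of $\mathcal X$.

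For each $x'$, Lemma 5.2 gives numbers $\theta_T(x')$ such that $\sum_T\Sigma[T,\alpha]\theta_T(x')$ approximates $\varphi(\alpha,x')$ for all $\alpha$. Outside $\mathcal X$ we take them to be zero.

To apply $\exp(\mathrm i\Sigma[T,\alpha]\theta_T(x')Z)$, conjugate the diagonal unitary $\exp(\mathrm i\theta_T(x')Z)$ by an $X$ gate that acts exactly when $\Sigma[T,\alpha]=-1$. By Lemma 5.1 this has depth $O(2^{m-p}k^4/n)+2^pn^{O(1)}$, and the second term is negligible because $p=o(n)$. There are $2^b=2^{p+1}/w$ rows $T$. So each of the $M$ factors has depth $O(2^mk^4/n^{3/2})$. ∎

## 6 Exact synthesis

Let $D$ be the diagonal matrix whose entries are the $K$-th roots of unity.

**Lemma 6.1.** *If $U\in U(K)$ and $\|U-D\|\le\delta\le1/K$, then $U=A\Delta A^{-1}$ with $\Delta$ diagonal, $A\in SU(K)$ and $\|A-I\|\le K^3\delta$.*

*Proof.* The entries of $D$ are at least $4/K$ apart, and $\|(U-D_{jj})\mathbf e_j\|\le\delta$. Since $U$ is normal, it has an eigenvalue within $\delta$ of each $D_{jj}$. These eigenvalues are distinct, and all but the $j$-th are at least $2/K$ from $D_{jj}$. Hence the $j$-th has a unit eigenvector within $K\delta$ of $\mathbf e_j$.

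These eigenvectors form a unitary matrix within $K^{3/2}\delta$ of $I$, whose determinant is within $K^{5/2}\delta$ of $1$. Divide its first column by the determinant. ∎

The next proof obtains controlled operations by diagonalization, as in [15], and routes the data to one of many registers, as in [11]. It also uses an address bit as workspace on the addresses where its value is known, in the spirit of [7].

**Proposition 6.2.** *Every multiplexor whose target is the first $k$ qubits has depth $\lesssim 2\cdot2^m4^k/(rn)$.*

*Proof.* Put $h:=\lceil2\log_2n\rceil$ and $B:=\lfloor(n-k-h)/c\rfloor$, so that $n\lesssim kB$. The target is that of cell $1$. Outside the $B$ cells, reserve $k$ bits $f_1,\ldots,f_k$ and a register $u$ of $h$ bits. Put $N:=\lceil2^h/B\rceil$, so that $N+1\lesssim2^h/B$. Label the values of $u$ by distinct pairs $(b,z)\in[B]\times[N]$.

For $i\in[k]$, let $\mathcal X_i$ be the set of addresses with $f_1=\cdots=f_{i-1}=1$ and $f_i=0$. We construct a *pass* for each $i$. It is a multiplexor with arbitrary prescribed blocks $U_x$ on $\mathcal X_i$ and identity blocks on $\mathcal X_1,\ldots,\mathcal X_{i-1}$. Its blocks on the remaining addresses are not prescribed.

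*The approximate part.* Begin the pass with the multiplexor $(C_x)$ that Proposition 5.3 gives for the blocks $D^{-1}U_x$ on $\mathcal X_i$. It remains to apply $U'_x:=U_xC_x^{-1}$, which is within $2^{-k^5/2}$ of $D$.

Let $v$ consist of all address bits other than $f_1,\ldots,f_i$, the register $u$, and the bits of cell $1$. Fix a value $v^0$ of $v$. For $u=(b,z)$, the corresponding blocks $U'_x$ form a multiplexor on cell $1$. Apply Lemma 6.1 to each block. Since $K^32^{-k^5/2}\le\varepsilon/2$, this multiplexor equals
$$A_{b,z}\Delta_{b,z}A_{b,z}^{-1},\qquad A_{b,z}\in\mathcal G,\quad\|A_{b,z}-I\|\le\varepsilon/2,$$
with $\Delta_{b,z}$ diagonal. Put $A_{b,0}:=I$, and put $A_{b,z}:=\Delta_{b,z}:=I$ for unused pairs.

*A round.* The round for $v^0$ has five steps.

1. Flip $f_i$ if $v=v^0$.
2. If $u=(b,z)$, exchange the contents of cells $1$ and $b$.
3. For $z=1,\ldots,N$ in turn, do the following. First apply $A_{b,z}^{-1}A_{b,z-1}$ to cell $b$, for all $b$ at once and without controls. Then, for each $b$, apply $\Delta_{b,z}$ to cell $b$, controlled on $f_1=\cdots=f_i=1$ and $u=(b,z)$.
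4. Apply $A_{b,N}$ to cell $b$, for all $b$ at once.
5. Undo steps 2 and 1.

The controls in step 3 lie outside the cells, so steps 3 and 4 do not change them. On a cell where no $\Delta_{b,z}$ acts, these two steps telescope to the identity. At most one $\Delta_{b,z}$ acts. If it does, cell $b$ holds the original contents of cell $1$, and the two steps apply $A_{b,z}\Delta_{b,z}A_{b,z}^{-1}$ to it.

Thus the round preserves every address bit and is a multiplexor. It is the identity unless $f_1=\cdots=f_{i-1}=1$. On $\mathcal X_i$ it applies $U'_x$ when $v=v^0$, and the identity otherwise. Running one round for each $v^0$ completes the pass.

*The depth of a pass.* A round contains $N+1$ uncontrolled operations, and Theorem 4.2 applies to each of them. The other operations have total depth $N2^cn^{O(1)}$. Since $2^c=KtL$, this is smaller by a factor $n^{O(1)}/K$. There are $2^{n-c-i-h}$ rounds, so together they have depth
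$$\lesssim2^{n-c-i-h}\cdot\frac{2^h}{B}\cdot\frac{2tL4^k}{rk}\lesssim2^{-i}\,\frac{2\cdot2^m4^k}{rn},$$
uniformly in $i$.

*Conclusion.* Run the passes $i=1,\ldots,k$ in order. Prescribe the blocks of pass $i$ so that, together with the earlier passes, they give the desired blocks on $\mathcal X_i$. Later passes do not disturb these blocks.

This leaves the $2^{m-k}$ addresses with $f_1=\cdots=f_k=1$. Correct them one at a time, using Lemma 2.2(b) with controls. That takes depth $2^{m-k}4^kn^{O(1)}$, which is negligible. The $k$ approximate parts have total depth $O(k^52^m4^k/n^{3/2})=O(n^{-1/4}\cdot2^m4^k/n)$. Finally, $\sum_i2^{-i}<1$. ∎

**Theorem 6.3.** *For $r\in\{4,9\}$,*
$$\frac{2(4^n-3n-1)}{rn}\le d_r(n)\le\bigl(1+O(n^{-1/60})\bigr)\frac{2\cdot4^n}{rn}.$$

*Proof.* The lower bound is (1.1). For the upper bound, decompose a unitary by Lemma 2.2(a). By Proposition 6.2, the $2^m$ multiplexors have total depth $\lesssim2\cdot4^{m+k}/(rn)=2\cdot4^n/(rn)$. The rotations have total depth $2^{m+n}n^{O(1)}=4^nn^{O(1)}/K$, which is negligible. The bound is uniform over all unitaries, and $k^{-1/3}=O(n^{-1/60})$. ∎

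## 7 Other layouts

The lower bound (1.1) does not use the layout, and the upper bound uses only a path. Theorem 6.3 therefore covers many other architectures.

**Corollary 7.1.** *Let two-qubit gates be allowed on the edges of a graph on $n$ qubits that has a Hamiltonian path, for example a line, a rectangular grid or the complete graph. Let one-qubit gates be free, and allow no ancillas.*

(a) *The least number of layers that suffices for every unitary is $(1+O(n^{-1/60}))\,4^n/(2n)$ for CNOT gates, and $(1+O(n^{-1/60}))\,2\cdot4^n/(9n)$ for arbitrary two-qubit gates.*

(b) *For almost every unitary, the wall of depth $d_r(n)$ is within a factor $1+O(n^{-1/60})$ of the best circuit for that unitary, in both depth and number of two-qubit gates.*

*Proof.* Lay the wall along the Hamiltonian path. It has at most $nd_r(n)/2$ bricks. Almost every unitary needs $(4^n-3n-1)/r$ two-qubit gates on any graph, and a layer contains at most $n/2$ of them. ∎

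**Remark 7.2.** The exponent $1/60$ has not been optimized, and the construction applies only for very large $n$. It is an existence proof: the Clifford unitaries come from a nonzero exterior product, and the angles come from a fixed-point theorem. Whether the CZ wall is universal with exactly $\lceil(4^n-3n-1)/4\rceil$ bricks, as conjectured in [18], is not decided here.

## References

1. S. Aaronson, D. Gottesman. Improved simulation of stabilizer circuits. *Phys. Rev. A* 70 (2004), 052328.
2. A. Barenco et al. Elementary gates for quantum computation. *Phys. Rev. A* 52 (1995), 3457–3467.
3. V. Bergholm, J. J. Vartiainen, M. Möttönen, M. M. Salomaa. Quantum circuits with uniformly controlled one-qubit gates. *Phys. Rev. A* 71 (2005), 052330.
4. D. G. Cantor, W. H. Mills. Determination of a subset from certain combinatorial properties. *Canad. J. Math.* 18 (1966), 42–48.
5. J. Haferkamp, P. Faist, N. B. T. Kothakonda, J. Eisert, N. Yunger Halpern. Linear growth of quantum circuit complexity. *Nature Phys.* 18 (2022), 528–532.
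6. C.-G. Kang, H. Oh. Quantum circuit synthesis for unitaries via the quantum multiplicative inverse eigenvalue problem. arXiv:2611.37362.
7. T. Khattar, C. Gidney. Rise of conditionally clean ancillae for efficient quantum circuit constructions. *Quantum* 9 (2025), 1752.
8. B. Kraus, J. I. Cirac. Optimal creation of entanglement using a two-qubit gate. *Phys. Rev. A* 63 (2001), 062309.
9. A. M. Krol, Z. Al-Ars. Beyond quantum Shannon: circuit construction for general $n$-qubit gates based on block ZXZ-decomposition. arXiv:2403.13692.
10. B. Lindström. On a combinatorial problem in number theory. *Canad. Math. Bull.* 8 (1965), 477–490.
11. G. H. Low, V. Kliuchnikov, L. Schaeffer. Trading T gates for dirty qubits in state preparation and unitary synthesis. *Quantum* 8 (2024), 1375.
12. M. Möttönen, J. J. Vartiainen, V. Bergholm, M. M. Salomaa. Quantum circuits for general multiqubit gates. *Phys. Rev. Lett.* 93 (2004), 130502.
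13. F. Perkkola, A. Meijer-van de Griend, J. K. Nurminen. Architecture-aware unitary synthesis. arXiv:2604.23777.
14. Y. Qu, J. Lee. Facet normals of Minkowski sums of staircase simplices. arXiv preprint, October 2026.
15. V. V. Shende, S. S. Bullock, I. L. Markov. Synthesis of quantum-logic circuits. *IEEE Trans. Comput.-Aided Des.* 25 (2006), 1000–1010.
16. V. V. Shende, I. L. Markov, S. S. Bullock. Minimal universal two-qubit controlled-NOT-based circuits. *Phys. Rev. A* 69 (2004), 062321.
17. X. Sun, G. Tian, S. Yang, P. Yuan, S. Zhang. Asymptotically optimal circuit depth for quantum state preparation and general unitary synthesis. *IEEE Trans. Comput.-Aided Des.* 42 (2023), 3301–3314.
18. D. Wierichs, K. Kottmann, N. Killoran. Unitary synthesis with optimal brick wall circuits. arXiv:2511.16736.
19. N. Yu, M. Ying. Optimal simulation of three-qubit gates. arXiv:1301.3727.
20. P. Yuan, J. Allcock, S. Zhang. Does qubit connectivity impact quantum circuit complexity? *IEEE Trans. Comput.-Aided Des.* 43 (2024), 520–533.
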